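\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hs}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}

\title{Stability in the Stefan problem with surface tension:\\ weak solutions of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that flat steady surfaces of the Stefan problem with surface tension are asymptotically stable in the natural energy space, in every dimension. Nearby weak solutions without large jumps become smooth and decay at the optimal exponential rate. No smallness is needed if the interface stays off the walls and the energy falls below that of three flat sheets, and this threshold is sharp.
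\end{abstract}

\section{Introduction}

A solid in contact with its melt exchanges latent heat across a moving interface, and surface tension ties the temperature on this interface to its curvature. We study the long-time behavior of the resulting free boundary problem.

Let $n\ge2$, let $\T$ be a flat $(n-1)$-dimensional torus of area $A$, and let $\Omega=\T\times(-1,1)$, with points $x=(x',x_n)$. The two components of $\partial\Omega$ are called the walls. If the solid lies below the graph $\Gamma(t)=\{x_n=\rho(t,x')\}$, then the temperature $v$ and the height $\rho$ satisfy
\begin{equation}\label{stefan}
\begin{aligned}
&v_t=\Delta v\quad\text{in }\Omega\setminus\Gamma(t),\qquad \partial_nv=0\quad\text{on }\partial\Omega,\\
&v=\sigma\kappa(\rho),\qquad \rho_t=(-\nabla\rho,1)\cdot(\nabla v^--\nabla v^+)\quad\text{on }\Gamma(t).
\end{aligned}
\end{equation}
Here $\sigma>0$, $\kappa(\rho)=\dv\big(\nabla\rho/\sqrt{1+|\nabla\rho|^2}\big)$, and $v^\pm$ is the temperature above and below $\Gamma$. For $\sigma=1$, Had\v zi\'c and Guo \cite{HG} proved global existence, uniqueness and exponential convergence to a flat state, at an unspecified rate. Their data are small in a norm containing at least $2n+1$ derivatives of $v$ and $2n+2$ derivatives of $\rho$. We shall replace this norm by the physical energy.

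A {\em state} is a pair $(v,\chi)\in L^2(\Omega)\times BV(\Omega;\{0,1\})$, where $\chi$ is the indicator of the solid. Let $\mu=|D\chi|$ be the area measure of the interface, $\nu$ the outer normal, and $P(\chi)=\mu(\Omega)$. The energy in excess of one flat sheet is
\[
\E(v,\chi):=\frac12\int_\Omega v^2+\sigma\big(P(\chi)-A\big).
\]
A {\em weak solution} with data $(v_0,\chi_0)$ is a measurable family of states $(v,\chi)(t)$, $t>0$, with $v\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, such that
\begin{gather}
\int_0^\infty\!\!\int_\Omega\big\{-(v-\chi)\varphi_t+\nabla v\cdot\nabla\varphi\big\}=\int_\Omega(v_0-\chi_0)\varphi(0),\label{W1}\\
\sigma\int(\dv X-\nu\cdot DX\,\nu)\,d\mu+\int_\Omega\chi\dv(vX)=0,\label{W2}\\
\E(t)+\int_s^t\!\int_\Omega|\nabla v|^2\le\E(s).\label{W3}
\end{gather}
We require (\ref{W1}) for all $\varphi\in C^1_c([0,\infty)\times\bar\Omega)$, and (\ref{W2}) for a.e.\ $t$ and all $C^1$ fields $X$ tangent to the walls. We require (\ref{W3}) for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$, with $\E(0)=\E(v_0,\chi_0)$. Equations (\ref{W1}) and (\ref{W2}) are the formulation of Luckhaus \cite{Lu}. Global classical solutions are weak solutions.

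The quantity $\int_\Omega(\chi-v)=:A(1+\rho_*)$ is conserved, and $\rho_*$ is the height of the only possible flat limit. We fix $\rho_*\in(-1,1)$ and move the origin of $x_n$ to this height. Thus, from now on,
\[
\Omega=\T\times(-d_-,d_+),\qquad d_\pm=1\mp\rho_*,\qquad d:=\min d_\pm,\qquad\chi_*:=\mathbf 1_{\{x_n<0\}},
\]
and all weak solutions and their data satisfy
\begin{equation}\label{mass}
\int_\Omega v=\int_\Omega(\chi-\chi_*).
\end{equation}
Graphs are flattened by the Hanzawa transform, as in \cite{HG}. Fix $\phi\in C_c^\infty(-d_-,d_+)$ with $\phi=1$ on $[-d/2,d/2]$, and set
\[
\Theta_\rho(x)=(x',x_n+\phi(x_n)\rho),\qquad u=v\circ\Theta_\rho,\qquad U=(u,\rho).
\]
Let $|U(t)|_l$ be the sum of the supremum norms, at time $t$, of all space-time derivatives of order at most $l$ of $\rho$, and of $u$ on either side of $\{x_n=0\}$.

Let $\xi_1^2$ be the first positive eigenvalue of $-\Delta$ on $\T$, and let $\lambda_1$ be the unique root in $(0,\xi_1^2)$ of
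\begin{equation}\label{disp}
\lambda=\sigma\xi_1^2\,\alpha\,(\tanh\alpha d_++\tanh\alpha d_-),\qquad\alpha=\sqrt{\xi_1^2-\lambda}.
\end{equation}
The decay rate will be
\[
\lambda_*:=\min\Big\{\lambda_1,\ \frac{\pi^2}{4\max(d_+,d_-)^2}\Big\}.
\]

\noindent{\em Notation.} We write $\|\cdot\|_p$ for the $L^p$ norm on $\Omega$ or $\T$, and $\|\cdot\|=\|\cdot\|_2$. The norm of $H^1(\Omega)^*$ is $\|\cdot\|_{-1}$, chosen to equal $\|\nabla\Delta^{-1}f\|$ for $f$ of mean zero. On $\Omega$, the Laplacian carries Neumann conditions. The mean over $\T$ is $\langle\cdot\rangle$, and vectors are split as $X=(X',X_n)$. Constants may depend on $\T,\sigma,\rho_*$ and on the time $\tau$ below.

Let $\delta_0=\delta_0(\T,\sigma,\rho_*)\in(0,A)$ be the constant of Lemma \ref{well}. A weak solution has {\em no large jumps} if each $t\ge0$ has a neighborhood on which $\chi$, extended by $\chi_0$ to negative times, has essential oscillation at most $\delta_0/2$ in $L^1(\Omega)$. Our main results are the following two theorems.

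\begin{theorem}\label{main}
For every $\tau\in(0,1]$ there is $\delta>0$ such that the following holds whenever
\[
\|\chi_0-\chi_*\|_1\le\delta_0,\qquad\E(v_0,\chi_0)\le\delta.
\]
\begin{enumerate}
\item[\rm(a)] There exists a global weak solution with no large jumps.
\item[\rm(b)] Every such solution is a smooth solution of (\ref{stefan}) for $t\ge\tau$, and for all $l$
\begin{equation}\label{decay}
\E(t)+|U(t)|_l^2\le C_l\,\E(0)\,e^{-2\lambda_*t},\qquad t\ge\tau.
\end{equation}
\item[\rm(c)] If the data generate a global classical solution with $\sup_{t\ge0}|U(t)|_{3n+21}\le\delta$, then it is the only weak solution with no large jumps.
\end{enumerate}
\end{theorem}

The initial interface need not be a graph or be connected, and no compatibility condition is imposed. For large data, call a state {\em separated} if $\chi=1$ in some neighborhood of the lower wall and $\chi=0$ in some neighborhood of the upper wall. No uniformity of these neighborhoods in time will be assumed.

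\begin{theorem}\label{large}
Let $(v,\chi)$ be a weak solution, of arbitrary energy, which is separated for a.e.\ large $t$. Then
\[
\E_\infty:=\operatorname*{ess\,lim}_{t\to\infty}\E(t)\in\{0,\,2\sigma A,\,4\sigma A,\dots\}.
\]
If $\E_\infty<2\sigma A$, in particular if $\frac12\|v_0\|^2+\sigma P(\chi_0)<3\sigma A$, then after a finite time $(v,\chi)$ is a smooth solution of (\ref{stefan}), and $|U(t)|_l=O(e^{-\lambda_*t})$ for all $l$.
\end{theorem}

\noindent{\bf Remark.} These statements are sharp in three respects.
\begin{enumerate}
\item[(i)] The exponent $\lambda_*$ cannot be increased.
\item[(ii)] If $2\sigma<d$, the absence of large jumps in Theorem \ref{main} is automatic for small $\delta$. If $2\sigma\ge d$, it cannot be dropped, even for the data $(0,\chi_*)$.
\item[(iii)] Separation and $\E_\infty<2\sigma A$ are also necessary for the last conclusion of Theorem \ref{large}. Three horizontal sheets with $v=0$ form a separated steady state with $\E=2\sigma A$.
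\end{enumerate}
Item (iii) is evident, and (i), (ii) are proved in Section \ref{s:global}. We do not claim uniqueness for rough data, and $\delta$ is not explicit.

\medskip
Both theorems rest on a regularity theorem at small energy.

\begin{theorem}\label{local}
For every $\tau\in(0,1]$ there is $\delta>0$ with the following property. A weak solution with $\E(0)\le\delta$ and $\|\chi(t)-\chi_*\|_1\le\delta_0$ for a.e.\ $t\in(0,3)$ is a smooth solution of (\ref{stefan}) on $[\tau,2]$. On this interval, $|U(t)|_l^2\le C_l\E(0)$ for all $l$.
\end{theorem}

Local well-posedness for strong solutions is proved in \cite{EPS}. After \cite{HG}, the stability of spheres was studied in \cite{Ha} and \cite{PSZ}, and interfaces with boundary contact in \cite{Ra}. These works concern strong solutions whose initial interface is at least $C^2$. Global weak solutions are constructed in \cite{Lu,Ro,RS}, and a global attractor for minimizing movements in \cite{RSS}. We know of no earlier theorem on the eventual smoothness of weak solutions of this problem.

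More is known for the quasi-stationary model, the Mullins--Sekerka flow. Weak-strong uniqueness in dimensions two and three is proved in \cite{FHLS}. Eventual smoothness of three-dimensional flat flows that converge to a ball is proved in \cite{FJM}. Low dimension matters in this theory: an ambient function in $H^1$ controls the mean curvature well enough for the regularity theory of varifolds when $n\le3$, cf.\ \cite{Sch}.

From \cite{FHLS} we take the use of a relative energy together with a division into good and bad times. Three further ingredients handle the heat capacity and remove the restriction on $n$. First, the latent heat is bounded, so that $v$ lies in every $L^p$ for positive times. This makes Allard's theorem applicable at most times. Second, the relative energy inequality contains a transport term whose direct estimate is only of order $3/2$ in the error. We control it by trading time regularity of the interface against the divergence structure of (\ref{W1}). Third, we never differentiate the weak solution. A Newton iteration produces smooth solutions on shrinking time intervals, and their distance to the weak solution decreases superlinearly. Only the global energy inequality is used.

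Section \ref{s:id} derives the relative energy inequality. Section \ref{s:it} sets up the iteration, and Section \ref{s:en} proves the superlinear estimate. Theorem \ref{local} is proved in Section \ref{s:loc}, and Theorems \ref{main} and \ref{large} in Section \ref{s:global}.

\section{Relative energy identities}\label{s:id}

We begin with the coercivity of the energy. Part (a) below is a local minimality statement of the type studied in \cite{AFM}.

\begin{lemma}\label{well}
There are $\delta_0\in(0,A)$ and $\eta_0>0$ such that the following holds for states with $\|\chi-\chi_*\|_1\le\delta_0$.
\begin{enumerate}
\item[\rm(a)] $P(\chi)\ge A$. If (\ref{mass}) holds and $m(x')=\int|\chi-\chi_*|\,dx_n$, then $\|v\|^2+\|m\|^2\le C\E(v,\chi)$.
\item[\rm(b)] If $\|\bar\rho\|_{C^2}\le\eta_0$ and $\bar\chi=\mathbf 1_{\{x_n<\bar\rho\}}$, then $\sigma(P(\chi)-P(\bar\chi))\ge-\frac1{16}\|\chi-\bar\chi\|_1$.
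\end{enumerate}
\end{lemma}
\prf {\em Part (a):} Let $N(x')$ be the number of jumps of $\chi(x',\cdot)$, so that $N\,dx'$ is the projection of $|\nu_n|\mu$ to $\T$. Then
\begin{equation}\label{count}
P(\chi)-A=T-|\{N=0\}|,\qquad T:=\int(1-|\nu_n|)\,d\mu+\int_\T(N-1)_+.
\end{equation}
The measure $|Dm|$ is dominated by the projection of $|\nu'|\mu$. The part of the interface with $|\nu_n|\ge\frac12$ lying over $\{N=1\}$ contributes the function $|\nu'|/|\nu_n|$, whose squared $L^2$ norm is at most $4T$. The rest of the interface has area at most $6T$.

The gradient of the Green function of $\T$ lies in some $L^r$ with $r>1$. Convolving with it, we get $m-\langle m\rangle=m_1+m_2$, where $\|m_1^2\|_r+\|m_2\|_r\le CT$ for some $r>1$. As $m$ is bounded, $|m-\langle m\rangle|^2\le C(m_1^2+|m_2|)$.

The set $S=\{m\ge d\}$ has measure at most $\delta_0/d$. For small $\delta_0$ we have $\langle m\rangle\le d/2$, and hence
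\[
|S|\le C|S|^{1-1/r}T\le T/2.
\]
Columns with no jump, or with a single jump from liquid below to solid above, lie over $S$. In particular $P(\chi)-A\ge T/2$. Outside $S\cup\{N\ge2\}$ we have $m=|h|$, where $h=\int(\chi-\chi_*)\,dx_n$. The argument used for $m$ also gives $\|h-\langle h\rangle\|^2\le CT$, and $|\langle h\rangle|\le C\|v\|$ by (\ref{mass}). This proves (a).

{\em Part (b):} Let $g(x_n)\in[0,1]$ be smooth, zero for $|x_n|\le d/2$ and one near the walls. Let $\psi=\chi-\bar\chi$, and let $\bar\nu(x')$ be the upward unit normal of the graph of $\bar\rho$. The divergence theorem for the field $(1-g)\bar\nu$ gives
\[
P(\chi)-P(\bar\chi)\ge\int g\,d\mu-\int_\Omega|\psi|\big(|\kappa(\bar\rho)|+|g'|\big).
\]
Since $|g'|^2\le Cg$, we have $|g'|\le\epsilon+C\epsilon^{-1}g$ for $0<\epsilon<1$. The function $g\psi=g(\chi-\chi_*)$ vanishes outside a set of measure $\delta_0$. The H\"older and Sobolev inequalities therefore give
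\[
Q:=\int_\Omega|\psi|(g+|g'|)\le\epsilon\|\psi\|_1+C\epsilon^{-1}\delta_0^{1/n}\Big(\int g\,d\mu+Q\Big).
\]
Choose $\epsilon$ and $\eta_0$ small, and then $\delta_0$ so small that $Q\le2\epsilon\|\psi\|_1+\int g\,d\mu$.
\prfe

If $\psi$ takes values in $\{0,\pm1\}$ and $|D\psi|(\Omega)\le C$, then for all $w\in L^2(\Omega)$
\begin{equation}\label{interp}
\|\psi\|_1^{1/2}=\|\psi\|\le\|w\|+C\|w-\psi\|_{-1}^{1/3}.
\end{equation}
Indeed, for $\ell\le1$ we have $\|\psi-e^{\ell^2\Delta}\psi\|\le C\ell^{1/2}$ and $\|e^{\ell^2\Delta}\psi\|\le\|w\|+C\ell^{-1}\|w-\psi\|_{-1}$, and it remains to optimize in $\ell$.

Now let $(v,\chi)$ be a weak solution with $\E(0)\le1$. Let $(\bar v,\bar\rho)$ be a classical solution on an open interval $I$, with interface $\bar\Gamma$, energy $\bar\E$, and $\sup_I|\bar U|_3\le\eta_0$. It need not satisfy (\ref{mass}). Define
\[
w=v-\bar v,\qquad\psi=\chi-\bar\chi,\qquad m=\int|\psi|\,dx_n,\qquad w^*=\sup_{x_n}|w|,
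\]
\[
\mathbf n=(-\nabla\bar\rho,1),\qquad b=\bar\rho_t\,\mathbf n/|\mathbf n|^2=b_n\mathbf n,\qquad Z=\nabla w-b\psi.
\]
By (\ref{stefan}), $\nabla\bar v^--\nabla\bar v^+=b$ on $\bar\Gamma$. Thus $Z$ is the gradient of $w$, corrected for the displacement of the kink of $\bar v$. We have
\begin{equation}\label{diff}
\partial_t(w-\psi)=\Delta w=\dv(Z+b\psi),\qquad\|w^*\|\le C(\|w\|+\|Z\|+\|m\|).
\end{equation}
Set $q=4n^2$. We decrease $\eta_0$ so that $\eta_0\le d/16$ and $\|\bar v\|_{H^1}+\|\bar v\|_q+\|b\|_{L^2(\Omega)}\le\frac12$. The relative energy is
\begin{equation}\label{F}
F:=\E-\bar\E-\int_\Omega\bar v(w-\psi)=\frac12\|w\|^2+\sigma\big(P(\chi)-P(\bar\chi)\big)+\int_\Omega\bar v\psi.
\end{equation}

\begin{lemma}\label{rel}
In the sense of distributions on $I$,
\[
\frac{dF}{dt}\le R:=-\|\nabla w\|^2-\int_\T\bar\rho_t\,w(x',\bar\rho)+\int_\Omega\bar v_t\psi,
\]
and for a.e.\ $t$
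\begin{equation}\label{Rbad}
R\le-\tfrac14\|Z\|^2+C\big(\|w\|^{2/3}+\|\psi\|_1\big).
\end{equation}
For a.e.\ $t$ such that $\chi(t)=\mathbf 1_{\{x_n<\rho\}}$ with $\|\rho\|_{C^1}\le\eta_0$, the function $h=\rho-\bar\rho$ satisfies
\begin{gather}
R\le-\|Z\|^2-\int_\Omega\psi\,b\cdot Z+C\|h\|_{H^1}\big(\|h\|_{H^1}+\|w^*\|\big),\label{Rgood}\\
|F|\le C\big(\|w\|^2+\|h\|_{H^1}^2\big),\qquad\|h\|_{H^1}^2\le C\|h\|\big(\|h\|+\|w^*\|\big).\label{ell}
\end{gather}
\end{lemma}
\prf We use (\ref{W3}), the energy identity for $\bar v$, and the equation in (\ref{diff}) tested with the Lipschitz function $\bar v$. They give
\[
\frac{dF}{dt}\le-\|\nabla w\|^2-\int_\Omega(\nabla\bar v\cdot\nabla w+\bar v_tw)+\int_\Omega\bar v_t\psi.
\]
The middle integral equals $\int_\T\bar\rho_tw(x',\bar\rho)$ by (\ref{stefan}). Estimate (\ref{Rbad}) follows from the trace bound $\|w(\cdot,\bar\rho)\|^2\le C\|w\|\|w\|_{H^1}$, Young's inequality, and $\|Z\|^2\le2\|\nabla w\|^2+C\|\psi\|_1$.

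If the interface is a graph, (\ref{W2}) says that $v(x',\rho)=\sigma\kappa(\rho)$ in distributions. Hence $\sigma(\kappa(\rho)-\kappa(\bar\rho))=w(x',\rho)+O(|h|)$, and testing with $h$ gives the second bound in (\ref{ell}). The first follows from (\ref{F}) by Taylor expansion, since $\bar v=\sigma\kappa(\bar\rho)$ on $\bar\Gamma$. Next,
\begin{gather*}
w(x',\bar\rho)=\sigma\big(\kappa(\rho)-\kappa(\bar\rho)\big)-\int\psi\,\partial_nv\,dx_n,\\
\bar v_t+\bar\rho_t\partial_n\bar v=\sigma\kappa(\bar\rho)_t+O(|x_n-\bar\rho|).
\end{gather*}
As $D\kappa(\bar\rho)$ is symmetric, $\int_\T\{\kappa(\bar\rho)_th-\bar\rho_t(\kappa(\rho)-\kappa(\bar\rho))\}=O(\|\nabla h\|^2)$. Therefore, up to $O(\|h\|_{H^1}^2)$, $R$ equals
\[
-\int_\Omega\nabla w\cdot(\nabla w-\bar\rho_te_n\psi)=-\|Z\|^2-\int_\Omega\psi\,b\cdot Z-\int_\Omega\psi\,(b-\bar\rho_te_n)\cdot\nabla w.
\]
The field $b-\bar\rho_te_n=(b',b'\cdot\nabla\bar\rho)$ is tangent to $\bar\Gamma$. So the last integral equals
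\[
-\int_\Omega(\dv b')\,\psi w-\int_\T(b'\cdot\nabla h)\,w(x',\rho),
\]
which is $O(\|h\|_{H^1}\|w^*\|)$.
\prfe

\section{Iteration scheme and preliminary estimates}\label{s:it}

In the flattened variables, (\ref{stefan}) reads $\St(U)=0$, where
\[
\St(u,\rho):=\Big(ju_t-\phi\rho_t\partial_nu-\dv(\mathsf A\nabla u)-\rho_t\,\delta(x_n),\ \ u|_{x_n=0}-\sigma\kappa(\rho)\Big).
\]
Here $j=1+\phi'\rho$, $\mathsf A=jD\Theta_\rho^{-1}D\Theta_\rho^{-T}$, and $\delta(x_n)$ is the Dirac measure. The divergence is taken against test functions on $\bar\Omega$, which encodes the Neumann condition.

For functions on $\R\times\T$ we use the Laplace--Fourier transform, with variables $(\zeta,\xi)$ and $\operatorname{Re}\zeta=1$. Put $\Lambda=|\zeta+|\xi|^2|^{1/2}$ and $\Hs^s=\{f:\Lambda^s\hat f\in L^2\}$. The same symbol is used for functions with values in $L^2(-d_-,d_+)$. Define
\begin{align*}
\X^s&=\{(u,\rho):\ u\in\Hs^{s+1},\ \partial_nu\in\Hs^s,\ \rho\in\Hs^{s+3/2},\ \nabla^2\rho\in\Hs^{s+1/2}\},\\
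\Y^s&=(\Hs^{s-1}+\partial_n\Hs^s)\times\Hs^{s+1/2},
\end{align*}
where in $\Y^s$ the derivative $\partial_n$ is taken in the same weak sense. The trace of $u$ lies in $\Hs^{s+1/2}$. Dually, $\Hs^{s-1/2}\delta(x_n)$ embeds in the first factor of $\Y^s$. We fix $K=n+6$ and $k=3K$.

Let $L_0=D\St(0)$. Choose $\theta_0\in C_c^\infty(\R)$ equal to one for $-1\le t\le4$, and replace $\St(U)$ by $L_0U+(\St-L_0)(\theta_0U)$. This changes nothing for the times that we use.

Intervals $I$ will be open, contained in $(-1,3)$, and of length at least one. For $0<\beta\le\frac1{16}$, let $I_\beta$ be $I$ with a piece of length $\beta$ removed at both ends. We write $f\lesssim g$ for $f\le C\beta^{-C}g$. We call $a>0$ {\em small} if $a\le C^{-1}\beta^C$ with $C$ sufficiently large. All time cutoffs have derivatives $\lesssim1$.

\begin{lemma}\label{lin}
There is $\eta>0$ such that $\St$ is an analytic diffeomorphism from the ball of radius $3\eta$ in $\X^k$ onto an open subset of $\Y^k$. For $\|\bar U\|_{\X^k}\le2\eta$ and $L=D\St(\bar U)$, the following hold uniformly.
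\begin{enumerate}
\item[\rm(a)] $L:\X^s\to\Y^s$ is an isomorphism for $-K\le s\le k$. If $f=0$ for $t<t_0$, then $L^{-1}f=0$ for $t<t_0$.
\item[\rm(b)] If $V\in\X^{-K}$, $f\in\Y^k$ and $LV=f$ on $I$, then $V$ agrees on $I_\beta$ with some $V_1$ such that $\|V_1\|_{\X^k}\lesssim\|V\|_{\X^{-K}}+\|f\|_{\Y^k}$.
\item[\rm(c)] If $\St(\bar U)=0$ on $I$, then $\sup_I|\bar U|_3\le C\|\bar U\|_{\X^k}\le\eta_0$.
\end{enumerate}
\end{lemma}
\prf Put $\alpha=\sqrt{\zeta+|\xi|^2}$. The equation $L_0U=(f_1,f_2)$ becomes
\[
(\alpha^2-\partial_n^2)\hat u=\hat f_1+\zeta\hat\rho\,\delta(x_n),\qquad\hat u(0)+\sigma|\xi|^2\hat\rho=\hat f_2.
\]
The form of $\alpha^2-\partial_n^2$ has modulus comparable to $\|\partial_n\hat u\|^2+\Lambda^2\|\hat u\|^2$. So the first equation is uniquely solvable for $u$ in the stated spaces. If $u_f$ is its solution for $\rho=0$, then
\[
(\zeta g+\sigma|\xi|^2)\hat\rho=\hat f_2-\hat u_f(0),\qquad g^{-1}=\alpha(\tanh\alpha d_++\tanh\alpha d_-).
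\]
We have $g^{-1}=\int(|y'|^2+\alpha^2|y|^2)\,dx_n$, where $y$ is the Green function normalized by $y(0)=1$. Hence $\operatorname{Re}(\zeta g)^{-1}>0$. Also $|g|\ge c/\Lambda$. It follows that
\[
\big|\zeta g+\sigma|\xi|^2\big|\ge c\big(|\zeta|/\Lambda+|\xi|^2\big)\ge c(\Lambda+|\xi|^2).
\]
Thus $L_0:\X^s\to\Y^s$ is an isomorphism for all $s$. The symbols are holomorphic and obey the same bounds in $\operatorname{Re}\zeta\ge1$, so $L_0^{-1}$ has the support property in (a).

Suppose $r>(n+1)/2$ and $|s|\le r$. Multiplication by an element of $\Hs^r$ supported in a fixed time interval is then bounded on $\Hs^s$, and one of the factors may be $L^2$-valued. The coefficients of $\St$ are power series in $\phi'\rho$, $\phi\nabla\rho$ and $\nabla\rho$, and $\kappa$ is linear in $\nabla^2\rho$. For $U\in\X^s$ we have
\[
u_t\in\Hs^{s-1},\quad\nabla u\in\Hs^s,\quad\rho_t\in\Hs^{s-1/2},\quad\rho,\nabla\rho,\nabla^2\rho\in\Hs^{s+1/2}.
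\]
We estimate $ju_t-\phi\rho_t\partial_nu$ and its linearization in $\Hs^{s-1}$, and likewise $\mathsf A\nabla u$ in $\Hs^s$ and $\kappa$ in $\Hs^{s+1/2}$. This shows that $\St$ is analytic near zero and that $\|L-L_0\|_{\X^s\to\Y^s}\le C\|\bar U\|_{\X^k}$ for $-K\le s\le k$. The first assertion and (a) follow from the inverse function theorem and a Neumann series.

For a time cutoff $\theta$ supported in $I$, the commutator
\[
[L,\theta](\dot u,h)=\big(\theta_t\,(j\dot u-\phi h\,\partial_n\bar u-h\,\delta(x_n)),\,0\big)
\]
maps $\X^s$ to $\Y^{s+1}$ for $-K\le s\le k-1$. Applying (a) with $K+k$ nested cutoffs gives (b).

For (c), the Sobolev inequality bounds the $(t,x')$-derivatives of $\bar u$ and $\partial_n\bar u$ of order at most ten in $L^\infty_{t,x'}L^2_{x_n}$. On either side of $\{x_n=0\}$, the equation expresses $\partial_n^2\bar u$ by terms with at most one normal derivative. The bound follows by induction on the number of normal derivatives.
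\prfe

A {\em reference solution on $I$} is a $\bar U$ with $\|\bar U\|_{\X^k}\le2\eta$ and $\St(\bar U)=0$ on $I$. Section \ref{s:id} applies to it.

The next lemma follows the route of \cite{Sch}, from a density bound through a trace inequality to a curvature bound. The additional $L^q$ hypothesis makes it work in all dimensions.

\begin{lemma}\label{graph}
Let a state satisfy (\ref{W2}), (\ref{mass}), $\|\chi-\chi_*\|_1\le\delta_0$ and $\|v\|_{H^1}+\|v\|_q\le1$. If $\E(v,\chi)$ is sufficiently small, then $\chi=\mathbf 1_{\{x_n<\rho\}}$ with $\|\rho\|_{C^1}\le\eta_0$.
\end{lemma}
\prf Even reflection across the walls gives a state on a flat $n$-torus, for which (\ref{W2}) holds with arbitrary $X$. Let $v_\ell$ be the mollification of $v$ at scale $\ell$. If $\|X\|_{C^1}\le C$, then $\chi X$ is bounded in $BV\cap L^\infty$, so
\[
\Big|\int\chi\dv\big((v-v_\ell)X\big)\Big|\le C\|v-v_\ell\|+\|\chi X-(\chi X)_\ell\|\,\|\nabla v\|\le C\ell^{1/2}.
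\]
Moreover $|\int\chi\dv(v_\ell X)|\le C\ell^{-n/q}\int|X|\,d\mu$.

Take $\ell=r^{2n}$ and $X=(x-x_0)g(|x-x_0|/r)$, where $g$ is a nonincreasing cutoff equal to one on $[0,\frac12]$ and zero on $[1,\infty)$. Set $\vartheta(r)=r^{1-n}\int g(|x-x_0|/r)\,d\mu$. Since $g'\le0$,
\[
\vartheta'(r)\ge-r^{-n}\int(\dv X-\nu\cdot DX\,\nu)\,d\mu\ge-Cr^{-1/2}\vartheta(r)-C.
\]
Integrating down from a fixed radius yields $\mu(B_r(x_0))\le Cr^{n-1}$ for all balls.

For such a measure, $\int|f|\,d\mu\le C\|f\|_{W^{1,1}}$ for smooth $f$, by the Meyers--Ziemer inequality \cite[Theorem 5.12.4]{Zi}. Hence $\int|v_\ell|^nd\mu\le C\|v\|_{H^1}\|v\|_{2n-2}^{n-1}\le C$. Letting $\ell\to0$, we find from (\ref{W2}) that the generalized mean curvature is bounded in $L^n(\mu)$.

We use Allard's theorem \cite{Al}, with the accompanying lower density bound, in the following form. Suppose that integral $(n-1)$-varifolds have mean curvatures bounded in $L^p$ with $p>n-1$, and that their area measures converge to that of a smooth closed embedded hypersurface. Then they are eventually graphs over it and converge in $C^1$.

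Along any sequence of states as in the lemma with $\E\to0$, Lemma \ref{well} gives $\chi\to\chi_*$ in $L^1$ and $P(\chi)\to A$. So the area measures converge, and the claim follows.
\prfe

In the rest of this section and in Section \ref{s:en}, $(v,\chi)$ is as in Theorem \ref{local} and $I\subset(\tau/2,3)$. By (\ref{W1}),
\[
v(t)=e^{t\Delta}(v_0-\chi_0)+\partial_t\int_0^te^{(t-s)\Delta}\chi(s)\,ds.
\]
By maximal regularity for the heat equation, the last operator is bounded on $L^p((0,3)\times\Omega)$ for $1<p<\infty$. Since $0\le\chi\le1$,
\begin{equation}\label{Lp}
\|v\|_{L^p((\tau/2,3)\times\Omega)}\le C_p\qquad\text{for all }p<\infty.
\end{equation}
Disregarding a null set, let $G$ be the set of {\em good} times, at which $\|v\|_{H^1}+\|v\|_q\le1$. Let $B$ be its complement. At good times the interface is a graph by Lemma \ref{graph}, and (\ref{Rgood}), (\ref{ell}) apply. Put $H=h$ on $G$ and $H=0$ on $B$.

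We measure the distance to a reference solution in a strong and in a weak sense:
\[
\A(\bar U,I)^2:=\int_I\big(\|Z\|^2+\|w\|^2+\|m\|^2\big)dt,\qquad
\W(\bar U,I):=\sup\Big|\iint w\varphi+\iint H\varphi_0\Big|.
\]
The supremum is over $\varphi\in C_c^K(I\times\bar\Omega)$ and $\varphi_0\in C_c^K(I\times\T)$ of $C^K$ norm at most one. If $\A(\bar U,I)\le a$, then (\ref{diff}) and (\ref{ell}) give, for every subinterval $I'$ of $I$,
\begin{equation}\label{H1}
\int_{I'}\|w^*\|^2dt\le Ca^2,\qquad\int_{I'}\|H\|_{H^1}^2dt\le Ca\Big(\int_{I'}\|m\|^2dt\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{bad}
If $\A(\bar U,I)\le a$ and $a$ is small, then $|B\cap I|\le Ca^{35/18}$, and
\[
\|w\|^2+\|\psi\|_1+|F|\le Ca^{1/3}\qquad\text{for a.e. }t\in I_\beta.
\]
\end{lemma}
\prf At bad times $\|Z\|+\|w\|+\|w\|_q\ge\frac12$. Interpolation between $L^2$ and (\ref{Lp}), with $p$ large, gives $\int_I\|w\|_q^q\le Ca^{35/18}$. Chebyshev's inequality proves the first claim.

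Outside a subset of $I$ of measure $Ca$, the time is good and $\|Z\|^2+\|w\|^2+\|m\|^2\le a$. At such times, by (\ref{ell}),
\begin{equation}\label{close}
|\E-\bar\E|+\|w-\psi\|_{-1}\le Ca^{1/2}.
\end{equation}
Every $t\in I_\beta$ has such times within distance $Ca$ on both sides. The function $\E-\bar\E-Ct$ is essentially nonincreasing, and $w-\psi$ is bounded in $C^{1/2}(I;H^1(\Omega)^*)$. Hence (\ref{close}) holds a.e.\ on $I_\beta$, and $|F|\le Ca^{1/2}$ there.

By (\ref{F}) and Lemma \ref{well}(b), $F\ge\frac12\|w\|^2-\frac18\|\psi\|_1$. By (\ref{interp}), $\|\psi\|_1\le2\|w\|^2+Ca^{1/3}$. These two inequalities finish the proof.
\prfe

We now describe one step of the iteration.

\begin{lemma}\label{newton}
Let $\bar U$ be a reference solution on $I$ with $\|\bar U\|_{\X^k}\le\eta$ and $\A(\bar U,I)\le a$, where $a$ is small. Then there is a reference solution $\tilde U$ on $I_\beta$ with
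\[
\|\tilde U-\bar U\|_{\X^k}\lesssim a,\qquad\A(\tilde U,I_\beta)\lesssim a,\qquad\W(\tilde U,I_\beta)\lesssim a^{3/2}.
\]
\end{lemma}
\prf {\bf Linearization.} Write $\Theta=\Theta_{\bar\rho}$ and $L=D\St(\bar U)$. To a variation $W=(\dot u,H)$ we associate Alinhac's good unknown $\dot v$, defined off $\bar\Gamma$ by
\begin{equation}\label{good}
\dot u=\dot v\circ\Theta+\phi H\,(\partial_n\bar v)\circ\Theta.
\end{equation}
The first component of $\St(U)$, tested with a smooth $\varphi$ supported in $I$, is the left side of (\ref{W1}) with the test function $\varphi\circ\Theta_\rho^{-1}$. We differentiate this at $\bar U$ in a smooth direction $W$. The variation of the test function does not contribute, because $\bar U$ is a solution. With $\check\varphi=\varphi\circ\Theta^{-1}$ and $D_t=\partial_t+b\cdot\nabla$, we obtain
\begin{equation}\label{shape}
(LW)_1[\varphi]=\iint_{\Omega\setminus\bar\Gamma}\big(-\dot v\check\varphi_t+\nabla\dot v\cdot\nabla\check\varphi\big)+\iint_\T H\,D_t\check\varphi|_{\bar\Gamma}.
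\end{equation}
By density this holds for $W\in L^2(I;H^1(\Omega)\times H^1(\T))$.

Take $H$ as defined before Lemma \ref{bad}. Set $\dot v=0$ at bad times, and
\[
\dot v=w+b_n(\rho-x_n)\psi\qquad\text{at good times}.
\]
Define $\dot u$ by (\ref{good}). At good times the traces on $\bar\Gamma$ are $\dot v^\pm=w+b_n\max(\pm h,0)$. Since $\partial_n\bar v^--\partial_n\bar v^+=b_n$, the function $\dot u$ has no jump. Off $\bar\Gamma$,
\[
|\dot v-w|+|\nabla\dot v-Z|\le C|\psi|(|h|+|\nabla h|).
\]
By (\ref{H1}), $W$ has norm at most $Ca$ in $L^2(I;H^1\times H^1)$. We claim that for cutoffs $\theta$ supported in $I$,
\begin{equation}\label{resid}
\|\theta LW\|_{\Y^{-K}}\lesssim a^{3/2}.
\end{equation}

For the first component it suffices, by the Sobolev inequality, to consider $\varphi$ such that $\varphi$ and $\nabla_{t,x'}\varphi$ are bounded by one in $L^\infty_{t,x'}H^1_{x_n}$. Subtract from (\ref{shape}) the identity
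\[
\iint\big(-w\check\varphi_t+Z\cdot\nabla\check\varphi+\psi D_t\check\varphi\big)=0,
\]
which is (\ref{diff}). Bad times contribute at most $C\int_{B\cap I}(1+\|Z\|)\le Ca^{3/2}$. Where $\phi=1$, we have $D_t\check\varphi=(\varphi_t+b'\cdot\nabla_{x'}\varphi)\circ\Theta^{-1}$, which is $\frac12$-H\"older continuous in $x_n$. Good times therefore contribute at most
\[
C\iint_\T|H|^{1/2}(|H|+|\nabla H|)\le Ca^{3/2}.
\]

For the second component, integrate $\partial_nv=\partial_n\bar v+b_n\psi+Z_n$ from $\bar\rho$ to $\rho$. At good times this gives
\[
(LW)_2=\sigma\big(\kappa(\rho)-\kappa(\bar\rho)-D\kappa(\bar\rho)h\big)-\int Z_n\psi\,dx_n+O(h^2).
\]
The first term is the divergence of a field of size $O(|\nabla h|^2)$. The others have space-time $L^1$ norm at most $Ca^{3/2}$. At bad times $(LW)_2=0$. This proves (\ref{resid}).

{\bf Correction.} Let $\theta=1$ on $I_{\beta/2}$ and $V=\theta W-L^{-1}(\theta LW)$. Then $\|V\|_{\X^{-K}}\lesssim a$, and $LV=0$ on $I_{\beta/2}$. By Lemma \ref{lin}(b), $V$ agrees on $I_\beta$ with some $V_1$ satisfying $\|V_1\|_{\X^k}\lesssim a$. Set
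\[
\tilde U:=\St^{-1}\big(\St(\bar U)+LV_1\big).
\]
This is a reference solution on $I_\beta$, and $\|\tilde U-\bar U-V_1\|_{\X^k}\lesssim a^2$. Thus $W-(\tilde U-\bar U)$ agrees on $I_\beta$ with an element of $\X^{-K}$ of norm $\lesssim a^{3/2}$.

Let $\varphi$ be as in the definition of $\W(\cdot,I_\beta)$. Up to $O(a^{3/2})$, the integral $\iint w\varphi$ equals
\begin{equation}\label{func}
\iint\dot v\varphi=\iint(j\dot u-\phi H\partial_n\bar u)\,\varphi\circ\Theta,
\end{equation}
which is a bounded linear functional of $W\in\X^{-K}$. By Taylor's formula in the flattened variables, the same functional of $\tilde U-\bar U$ equals $\iint(\tilde v-\bar v)\varphi$ up to an error $\lesssim a^2$. The new height difference is $\tilde H=H-(\tilde\rho-\bar\rho)+\mathbf 1_B(\tilde\rho-\bar\rho)$. Together with Lemma \ref{bad}, these facts give $\W(\tilde U,I_\beta)\lesssim a^{3/2}$.

Finally, write $Z=\nabla v-b\chi-(\nabla\bar v-b\bar\chi)$. The field in parentheses has no jump and is Lipschitz in $x_n$. Its composition with $\Theta$ is a smooth function of $\nabla\bar u,\bar\rho,\nabla\bar\rho,\bar\rho_t$ on either side of $\{x_n=0\}$. Hence passing from $\bar U$ to $\tilde U$ changes $Z$ by at most $C\|\tilde U-\bar U\|_{\X^k}$ in $L^2(I_\beta\times\Omega)$. The same is clear for $w$ and $m$, so $\A(\tilde U,I_\beta)\lesssim a$.
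\prfe

\section{Energy estimates}\label{s:en}

Lemma \ref{newton} gains a power only in the weak distance. We now transfer part of this gain to the strong distance. The letter $\gamma$ denotes a positive exponent, depending only on $n$, which may decrease from line to line.

\begin{lemma}\label{key}
Let $\bar U$ be a reference solution on $I$ with $\A(\bar U,I)\le a$ and $\W(\bar U,I)\le a^{5/4}$, where $a$ is small. Then $\A(\bar U,I_\beta)\lesssim a^{1+\gamma}$.
\end{lemma}
\prf We shrink the time interval finitely many times, each time by a small fixed fraction of $\beta$. Time integrals and the space-time $L^2$ norm $\|\cdot\|_Q$ refer to the current interval. Let $r_0=c\beta$ with $c$ a small constant. Lemma \ref{bad} and the Lipschitz bound on $H(t,\cdot)$ give
\begin{equation}\label{badint}
\int_B\big(\|\psi\|_1+|F|+\|w\|^{2/3}\big)dt\lesssim a^{37/18},\qquad\sup|H|\lesssim a^{1/(3n)}.
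\end{equation}
In the first and fourth steps we use the moving coordinates $(t,x',z)$, where $z=x_n-\bar\rho(t,x')$ and $|z|<d/2$. Since $\mathbf n\cdot b=\bar\rho_t$, equation (\ref{diff}) becomes
\begin{equation}\label{moving}
\partial_t(w-\psi)=\dv_{x'}(Z'+b'\psi)+\partial_zY,\qquad Y:=\mathbf n\cdot Z+\bar\rho_tw.
\end{equation}
We also have $\partial_zw=Z_n+b_n\psi$ and $\|Y\|_Q\le Ca$.

{\bf Time increments.} We claim that for $0<s\le r\le r_0$,
\begin{equation}\label{incr}
\int_{G\cap(G-s)}\int_\T\min\Big\{1,\frac{|h(t+s)-h(t)|^2}r\Big\}\lesssim r^{1/4}a^2+a\|m\|_Q.
\end{equation}
Fix $t$, and let the indices $1,2$ refer to the times $t,t+s$. Put $\ell=\sqrt r$ and $g=\min\{|h_2-h_1|,\ell\}$. Choose an even $\Upsilon\in C_c^\infty(-1,1)$ with $\Upsilon(0)-\Upsilon(z)\ge c\min\{z^2,1\}$, and set
\[
\Phi(x',z)=\ell^2\Big[\Upsilon\Big(\frac{z-h_2}\ell\Big)-\Upsilon\Big(\frac{z-h_1}\ell\Big)\Big],\qquad\varphi=\partial_z\Phi.
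\]
In each column, $\Phi$ is supported in a set of length at most $4\ell$, and
\[
|\Phi|\le C\ell g,\qquad|\partial_z\varphi|\le Cg/\ell,\qquad|\nabla_{x'}\varphi|\le C(|\nabla h_1|+|\nabla h_2|).
\]
Furthermore $\int(\psi_2-\psi_1)\varphi\,dz=\Phi(x',h_2)-\Phi(x',h_1)\ge cg^2$. Test (\ref{moving}) on $(t,t+s)$ with $\varphi$, and use $\int w_i\varphi\,dz=-\int\Phi\,\partial_zw_i\,dz$. This gives
\begin{align*}
c\|g\|^2\le{}&\|g\|\sum_{i=1,2}\big(\ell^{3/2}\|Z_i\|+\ell\|h_i\|\big)+\ell^{-1/2}\|g\|\int_t^{t+s}\|Y\|\\
&+\big(\|\nabla h_1\|+\|\nabla h_2\|\big)\int_t^{t+s}\big(\ell^{1/2}\|Z\|+\|m\|\big).
\end{align*}
Apply Young's inequality, integrate in $t$, and use (\ref{H1}). Then
\[
\int_{G\cap(G-s)}\|g\|^2\lesssim\big(\ell^3+r^2\ell^{-1}+r\ell^{1/2}\big)a^2+\ell^2\|m\|_Q^2+ra\|m\|_Q.
\]
Division by $r=\ell^2$ proves (\ref{incr}).

{\bf Term $\|m\|_Q$.} Let $S_r$ be convolution in $(t,x')$ with a smooth even mollifier supported in the ball of radius $r$. We bound time increments of $H$ between two good times by (\ref{incr}), the other time increments by (\ref{badint}), and space increments by (\ref{H1}). The result is
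\[
\|H-S_rH\|_Q^2\lesssim(r+\sup H^2)a^2+a^{37/18}\lesssim ra^2+a^{2+\gamma}.
\]
The bound on $\W$ gives $|S_rH|\le Cr^{-C}a^{5/4}$. Take for $r$ a sufficiently small positive power of $a$. Since $m=|H|$ on $G$, and $\|m\|^2\le2\|\psi\|_1$ on $B$, we obtain
\begin{equation}\label{mest}
\|m\|_Q\lesssim a^{1+\gamma},\qquad\text{and then}\qquad\int\|H\|_{H^1}^2\,dt\lesssim a^{2+\gamma}
\end{equation}
by (\ref{H1}).

{\bf Term $\|w\|_Q$.} Let $E=e^{\ell^2\Delta}$, and let $T$ be mollification in time at scale $\ell^2$, both in the original coordinates. For $s\le1$ and $f^\sharp=\int|f|\,dx_n$, duality and the one-dimensional Sobolev inequality give
\[
\|e^{s\Delta}f\|\le Cs^{-1/4}\|f^\sharp\|,\qquad\|e^{s\Delta}\dv f\|\le Cs^{-3/4}\|f^\sharp\|.
\]
With (\ref{diff}) it follows that
\[
\|w-Ew\|_Q\lesssim\ell^{1/2}a,\quad\|\partial_tE(w-\psi)\|_Q\lesssim\ell^{-3/2}a,\quad\|E\psi\|_Q\lesssim\ell^{-1/2}\|m\|_Q.
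\]
The bound on $\W$ gives $|TEw|\le C\ell^{-C}a^{5/4}$. Since $Ew=TEw+(1-T)E(w-\psi)+(1-T)E\psi$, we have
\[
\|w\|_Q\lesssim\ell^{1/2}a+\ell^{-1/2}\|m\|_Q+\ell^{-C}a^{5/4}.
\]
Taking for $\ell$ a sufficiently small positive power of $a$, we conclude that
\begin{equation}\label{west}
\|w\|_Q\lesssim a^{1+\gamma}.
\end{equation}

{\bf The transport term.} Let $\theta\ge0$ be a cutoff equal to one on $I_\beta$, whose support has distance at least $4r_0$ from the ends of the current interval. Let $f=\theta b_n\psi$. We claim that
\begin{equation}\label{transport}
\Big|\iint_{|z|<d/2}Yf\Big|\lesssim a^{2+\gamma}.
\end{equation}
Write $y=(t,x')$. For $r\le2r_0$, let $Q_r(y)^2$ be the average of $\|(Z,w)(\tilde y)\|^2_{L^2_z}$ over $|\tilde y-y|\le r$. Let $M_r(y)$ be the sum of $r\,m(y)$ and the average of $\|\psi(\tilde y)-\psi(y)\|_{L^1_z}$ over the same ball. The convex function
\[
J_r(M):=\frac{M^2}{M+r}
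\]
is comparable to $\min\{M,M^2/r\}$. We first show that, uniformly in $r\le r_0$,
\begin{equation}\label{Jest}
\int J_r(M_r)\,dy\lesssim a^{2+\gamma}.
\end{equation}
By Jensen's inequality and the doubling property of $J_r$, it suffices to treat the term $rm$ and single increments in space or in time. Increments involving a bad time are covered by Lemma \ref{bad}, as $J_r(M)\le M$. The term $rm$ and space increments at good times are covered by (\ref{mest}), as $J_r(M)\le M^2/r$. Time increments between good times contribute, up to a factor $\lesssim1$, at most
\[
\min\big\{r^{1/4}a^2+a\|m\|_Q,\ r^{-1}\|m\|_Q^2\big\}\lesssim a^{2+\gamma},
\]
by (\ref{incr}) and (\ref{mest}). This proves (\ref{Jest}).

Let $r$ run over the numbers $2^{-i}r_0$, and let $r_1$ be one of them comparable to $a^3$. Put $Y_r=(S_{r/2}+S_r)Y$ and $f_r=(S_{r/2}-S_r)f$. Then
\begin{equation}\label{tele}
\iint Yf=\iint S_{r_0}Y\,S_{r_0}f+\sum_{r_1<r\le r_0}\iint Y_rf_r+\iint Y(f-S_{r_1}^2f).
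\end{equation}
For each $y$ we have $\|f_r\|_{L^1_z}\lesssim M_r$, $|f_r|\le C$ and $\|Y_r\|_{L^2_z}\le CQ_r$. Now mollify (\ref{moving}), and recall that derivatives of the mollifier have mean zero. The integral of $|\partial_zY_r|$ over any $z$-interval of length $r$ is then at most $C(r^{-1/2}Q_r+r^{-1}M_r)$. The same bound follows for $\sup_z|Y_r|$. Using the better of the $L^2$--$L^2$ and $L^\infty$--$L^1$ pairings, we get
\[
\Big|\int Y_rf_r\,dz\Big|\lesssim\min\Big\{M_r^{1/2}Q_r,\ \frac{M_rQ_r}{\sqrt r}+\frac{M_r^2}r\Big\}\lesssim J_r(M_r)^{1/2}Q_r+J_r(M_r).
\]
Since $\|Q_r\|_Q\le Ca$, each term of the sum in (\ref{tele}) is $\lesssim a^{2+\gamma}$ by (\ref{Jest}). There are at most $C\log(1/a)$ terms.

The first term of (\ref{tele}) is estimated in the same way, because $\|S_{r_0}f\|_{L^1_z}\lesssim M_{r_0}$. For the last term, $M\le J_r(M)+r$ gives
\[
\|f-S_{r_1}^2f\|_Q^2\le4\|f-S_{r_1}f\|_Q^2\lesssim\int M_{r_1}\,dy\lesssim a^{2+\gamma}+a^3.
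\]
This proves (\ref{transport}).

{\bf Term $\|Z\|_Q$.} We have $b\cdot Z=b_n(Y-\bar\rho_tw)$ and $\iint|w\psi|\le\|w^*\|_Q\|m\|_Q\lesssim a^{2+\gamma}$. By (\ref{badint}), bad times contribute $\lesssim a\cdot a^{37/36}$ to (\ref{transport}). Hence
\[
\Big|\int_G\theta\int_\Omega\psi\,b\cdot Z\Big|\lesssim a^{2+\gamma}.
\]
Test Lemma \ref{rel} with $\theta$. On $B$ use (\ref{Rbad}) and (\ref{badint}). On $G$ use (\ref{Rgood}), (\ref{ell}), (\ref{H1}), (\ref{mest}) and (\ref{west}). We obtain $\int\theta\|Z\|^2dt\lesssim a^{2+\gamma}$, which with (\ref{mest}) and (\ref{west}) proves the lemma.
\prfe

\section{Local regularity}\label{s:loc}

\noindent{\em Proof of Theorem \ref{local}.} {\bf Convergence.} Start from $U^0=0$ on $I^0=(\tau/2,3)$. By (\ref{W3}) and Lemma \ref{well}(a),
\[
\A(U^0,I^0)\le a_0:=C\E(0)^{1/2}.
\]
We may assume $a_0>0$. Let $\beta_i=2^{-i-4}\tau$ and $I^{i+1}=(I^i)_{2\beta_i}$. Suppose that $U^i$ is a reference solution on $I^i$ with $\|U^i\|_{\X^k}\le\eta$ and $\A(U^i,I^i)\le a_i$, where $a_i$ is small relative to $\beta_i$. Apply Lemma \ref{newton}, and then Lemma \ref{key} with $a=C\beta_i^{-C}a_i$. We obtain a reference solution $U^{i+1}$ on $I^{i+1}$ with
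\begin{equation}\label{rec}
\|U^{i+1}-U^i\|_{\X^k}\le C2^{Ci}a_i,\qquad\A(U^{i+1},I^{i+1})\le a_{i+1}:=C2^{Ci}a_i^{1+\gamma}.
\end{equation}
Fix $p$ large compared with $C/\gamma$. If $\delta$ is small enough, induction gives $a_i\le2^{-pi}a_0$ and $\|U^i\|_{\X^k}\le Ca_0\le\eta$. So the hypotheses persist at every step.

The sequence $U^i$ converges in $\X^k$ to a reference solution $U$ on $(3\tau/4,\frac52)$ with $\|U\|_{\X^k}\le Ca_0$. Since $a_i\to0$, the weak solution coincides with $U$ on this interval.

{\bf Smoothness.} Let $\partial^\alpha$ be a derivative in $(t,x')$. Differentiating $\St(U)=0$ expresses $D\St(U)\partial^\alpha U$ through bounded multilinear maps from $\X^k$ to $\Y^k$, applied to derivatives of $U$ of lower order. By induction and Lemma \ref{lin}(b), every $\partial^\alpha U$ lies locally in $\X^k$, with norm at most $C_\alpha a_0$ near $[\tau,2]$. Normal derivatives are recovered from the equation as in Lemma \ref{lin}(c).
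\prfe

\begin{lemma}\label{unique}
Let $(v,\chi)$ be as in Theorem \ref{local}. Let $\bar U$ be a classical solution on $[0,3]$ with the same data and $\sup|\bar U|_{k+3}\le\delta$. If $\delta$ is sufficiently small, the two solutions agree on $[0,2]$.
\end{lemma}
\prf Extend $\bar U$ in time to an element of $\X^k$ of norm at most $C\delta$. Declare negative times good, and set $w,\psi,h,F$ and $\E-\bar\E$ equal to zero there. Since the data agree and (\ref{W3}) holds for $s=0$, equation (\ref{diff}) and Lemma \ref{rel} hold on $(-1,3)$. Since $v_0$ is bounded, (\ref{Lp}) holds down to $t=0$. Formula (\ref{shape}) holds for variations vanishing for $t<0$, by approximation with smooth variations supported in $t>0$. Thus Lemma \ref{bad}, estimate (\ref{resid}) and Lemma \ref{key} apply on intervals $I\subset(-1,3)$ containing $[-\frac12,2]$.

Suppose $\A(\bar U,I)\le a$ with $a$ small. In the proof of Lemma \ref{newton} we now have $W=0$ for $t<0$. Hence $LV=[L,\theta]W$ vanishes up to the right end of $I_{\beta/2}$, and so does $V$ by Lemma \ref{lin}(a). Therefore $W=L^{-1}(\theta LW)$ on $I_\beta$. By (\ref{resid}) and (\ref{func}), $\W(\bar U,I_\beta)\lesssim a^{3/2}$.

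The recursion (\ref{rec}) thus holds with $U^i=\bar U$ for all $i$, starting from $I^0=(-1,3)$ and $a_0=C\delta^{1/2}$. It gives $\A(\bar U,(0,2))=0$.
\prfe

\section{Global stability}\label{s:global}

\noindent{\em Proof of Theorem \ref{main}.} By Lemma \ref{well}(a) we may take $\delta$ so small that, under (\ref{mass}),
\begin{equation}\label{trap}
\E\le\delta,\quad\|\chi-\chi_*\|_1\le\delta_0\quad\Longrightarrow\quad\|\chi-\chi_*\|_1\le\delta_0/4.
\end{equation}

{\bf Existence.} We use the scheme and the compactness argument of Luckhaus \cite{Lu}, in the gradient flow form of \cite{RS}, with one added constraint. Call a state admissible if it satisfies (\ref{mass}) and $\|\chi-\chi_*\|_1\le\delta_0$. Given a step $s>0$ and the previous state $(v^\flat,\chi^\flat)$, minimize
\[
\E(v,\chi)+\frac1{2s}\big\|(v-\chi)-(v^\flat-\chi^\flat)\big\|_{-1}^2
\]
over admissible states. A minimizer exists by the direct method. It has $\E\le\delta$, so the $L^1$ constraint is inactive by (\ref{trap}). Varying $v$ gives $(v-\chi)-(v^\flat-\chi^\flat)=s\Delta v$. Moving $\chi$ by the flow of $X$, while adding a constant to $v$ to preserve (\ref{mass}), gives (\ref{W2}). Keeping $v-\chi$ fixed gives
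\begin{equation}\label{minim}
\E(v,\chi)\le\E(v-\chi+\tilde\chi,\tilde\chi)\qquad\text{whenever }\|\tilde\chi-\chi_*\|_1\le\delta_0.
\end{equation}
Let $(v_s,\chi_s)$ be the piecewise constant interpolant. Let $(\hat v_s,\hat\chi_s)$ be De Giorgi's interpolant, given at time $is+s'$ by a minimizer with step $s'\in(0,s]$ starting from the $i$-th state. De Giorgi's inequality \cite[Theorem 3.1.4]{AGS} states that between grid times $t_1<t_2$,
\begin{equation}\label{DG}
\E(v_s,\chi_s)(t_2)+\frac12\int_{t_1}^{t_2}\big(\|\nabla v_s\|^2+\|\nabla\hat v_s\|^2\big)\le\E(v_s,\chi_s)(t_1).
\end{equation}
By the Arzel\`a--Ascoli theorem, along a sequence $s\to0$ the functions $v_s-\chi_s$ and $\hat v_s-\hat\chi_s$ converge in $H^1(\Omega)^*$, locally uniformly in time, to a common limit.

Two admissible states with temperatures in $H^1$ and the same $v-\chi$ coincide. Indeed, the difference of their indicators is an integer-valued $H^1$ function of $L^1$ norm less than $|\Omega|$. The admissible states with $\E\le\delta$ and $\|v\|_{H^1}\le M$ form a compact subset of $L^2\times L^2$. On this set the state is therefore a uniformly continuous function of $v-\chi\in H^1(\Omega)^*$.

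On a bounded time interval, $\|v_s\|_{H^1}\le M$ outside a set of measure $C/M^2$. So $(v_s,\chi_s)$ is Cauchy in measure, and a subsequence converges in $L^2\times L^2$ for a.e.\ $t$ to some $(v,\chi)$, which satisfies (\ref{W1}). The same uniqueness property shows that $\liminf\|\nabla\hat v_s(t)\|\ge\|\nabla v(t)\|$ for a.e.\ $t$. Taking $\tilde\chi=\chi(t)$ in (\ref{minim}) gives $P(\chi_s(t))\to P(\chi(t))$.

By Reshetnyak's continuity theorem, integrals of continuous functions of $(x,\nu)$ over the interfaces then converge. We may thus pass to the limit in the time-integrated form of (\ref{W2}). Fatou's lemma in (\ref{DG}) gives (\ref{W3}). By (\ref{trap}) there are no large jumps. This proves (a).

{\bf Regularity and uniqueness.} Consider any weak solution with no large jumps. Cover a compact time interval by finitely many neighborhoods as in the definition, and apply (\ref{trap}) successively. This shows that $\|\chi(t)-\chi_*\|_1\le\delta_0/4$ for a.e.\ $t$. Theorem \ref{local}, started from $s=0$ and from a.e.\ $s>0$, gives smoothness for $t\ge\tau$ and
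\begin{equation}\label{smooth}
|U(t)|_l^2\le C_l\E(s),\qquad s+\tau\le t\le s+2.
\end{equation}
Repeated use of Lemma \ref{unique} proves (c), as $k+3=3n+21$.

{\bf Decay.} {\em Claim:} If $u\in H^1(\Omega)$ and its trace $u^0$ on $\{x_n=0\}$ has mean zero, then
\begin{equation}\label{gap}
\lambda_*\big(\|u\|^2+\sigma^{-1}\|\nabla\Delta^{-1}u^0\|^2\big)\le\|\nabla u\|^2,
\end{equation}
with equality for some $u_1\ne0$.

{\em Proof of the claim.} Expand in Fourier series in $x'$. For $\xi=0$ we have $\hat u(0)=0$, and the best constant is $\pi^2/(4\max d_\pm^2)$. For $\xi\neq0$ it is the minimum of
\[
\int\big(|\partial_n\hat u|^2+|\xi|^2|\hat u|^2\big)\Big/\Big(\int|\hat u|^2+\frac{|\hat u(0)|^2}{\sigma|\xi|^2}\Big),
\]
which increases with $|\xi|$. For $|\xi|=\xi_1$ the minimum $\lambda$ is less than $\xi_1^2$, as $\hat u=1$ shows. The minimizer is a multiple of $\cosh\alpha(d_\pm-|x_n|)/\cosh\alpha d_\pm$ on $\pm x_n>0$, and its jump condition at zero is (\ref{disp}). This proves the claim.

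For our solution $u^0=\sigma\kappa(\rho)$ has mean zero. Let $\epsilon=|U(t)|_1$. We have $2(P-A)\le\|\nabla\rho\|^2$ and
\[
\|\nabla\rho\|^2\le-(1+C\epsilon)\int_\T\kappa(\rho)\rho\le(1+C\epsilon)\,\sigma^{-1}\|\nabla\Delta^{-1}u^0\|\,\|\nabla\rho\|.
\]
The map $\Theta_\rho$ changes $\|v\|$ and $\|\nabla v\|$ by factors $1+O(\epsilon)$. Hence (\ref{gap}) yields
\[
\frac{d\E}{dt}=-\|\nabla v\|^2\le-2\lambda_*\big(1-C|U(t)|_1\big)\E,\qquad t\ge\tau.
\]
For small $\delta$ this first gives $\E(t)\le C\E(0)e^{-\lambda_*t}$. Then $\int_\tau^\infty|U|_1\,dt\le C$ by (\ref{smooth}), and the same inequality gives $\E(t)\le C\E(0)e^{-2\lambda_*t}$. One more use of (\ref{smooth}) proves (\ref{decay}).
\prfe

\noindent{\em Proof of Theorem \ref{large}.} Constants may now depend on $\E(0)$. Fix a time at which the state is separated and (\ref{W2}) holds, and put $\epsilon=\|\nabla v\|$. Cutting off near the walls, we obtain for every $C^1$ field $X$
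\[
\sigma\int(\dv X-\nu\cdot DX\,\nu)\,d\mu+\int_\Omega\chi\dv(vX)+\int_{\{x_n=-d_-\}}vX_n=0.
\]
The choice $X=e_n$ bounds the mean of $v$ on the lower wall by $C\epsilon$, so $\|v\|_{H^1}\le C\epsilon$. The choice $X=x_ne_n$ then gives
\begin{equation}\label{tilt}
\int(1-|\nu_n|)\,d\mu\le\int|\nu'|^2d\mu\le C\epsilon.
\end{equation}
For horizontal fields $X=(X'(x'),0)$, with $N$ as in (\ref{count}), we get
\[
\int_\T N\dv X'=\int\big\{(|\nu_n|-1)\dv X'+\nu'\cdot DX'\,\nu'\big\}d\mu-\frac1\sigma\int_\Omega\chi\dv(vX).
\]
Thus $N-\langle N\rangle=\Delta^{-1}(\sum\partial_i\partial_jf_{ij}+\sum\partial_if_i)$, where $f_{ij}$ and $f_i$ are measures on $\T$ of mass at most $C\epsilon$.

We argue as in Allard's strong constancy lemma \cite{Al2}. The operators $\Delta^{-1}\partial_i\partial_j$ and $\Delta^{-1}\partial_i$ are of weak type $(1,1)$. After mollifying and passing to the limit, this gives
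\[
|\{|N-\langle N\rangle|>s\}|\le C\epsilon/s\qquad\text{for all }s>0.
\]
For a separated state $N$ is odd almost everywhere. Hence $\langle N\rangle$ is within $C\epsilon$ of a positive odd integer. By (\ref{tilt}), $\E$ is within $C(\epsilon+\epsilon^2)$ of a nonnegative multiple of $2\sigma A$. As $\int_0^\infty\|\nabla v\|^2<\infty$ and $\E$ is essentially monotone, the first assertion follows.

If $\E_\infty<2\sigma A$, then $\E_\infty=0$. For separated states $\int\nu_n\,d\mu=A$, so
\[
\E=\tfrac12\|v\|^2+\sigma\int(1-\nu_n)\,d\mu.
\]
Therefore, as $t\to\infty$ outside a null set, $v\to0$ in $L^2$. Moreover every $L^1$ limit point of $\chi$ is independent of $x'$ and nonincreasing in $x_n$. By (\ref{mass}) it equals $\chi_*$. So $\chi(t)\to\chi_*$, and Theorem \ref{main} applies from a.e.\ sufficiently late initial time.
\prfe

\noindent{\em Proof of Remark (i).} The extremal function $u_1$ of (\ref{gap}) is Lipschitz and satisfies
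\[
-\Delta u_1=\lambda_*\big(u_1-\rho_1\delta(x_n)\big),\qquad u_1^0=\sigma\Delta\rho_1,
\]
for a smooth $\rho_1$, which is constant if the extremal mode is $\xi=0$. Take $v_0=\epsilon u_1$ and $\chi_0=\mathbf 1_{\{x_n<\epsilon\rho_1\}}$. Then (\ref{mass}) holds and $\E(0)\le C\epsilon^2$. For the solution of Theorem \ref{main}(a), let $y(t)=\int_\Omega(v-\chi+\chi_*)u_1$. Then
\[
y(0)=c_1\epsilon+O(\epsilon^2),\quad c_1=\|u_1\|^2+\sigma\|\nabla\rho_1\|^2,\qquad y'=-\int_\Omega\nabla v\cdot\nabla u_1.
\]
By (\ref{W3}), $|y(\tau)-y(0)|\le C\tau^{1/2}\epsilon$ with $C$ independent of $\tau$. Fix $\tau$ so that $y(\tau)\ge c_1\epsilon/2$ for all small $\epsilon$. For $t\ge\tau$,
\[
y'+\lambda_*y=\lambda_*\Big(\int_\T\rho_1\,v|_{x_n=0}-\int_\Omega(\chi-\chi_*)u_1\Big)=O(|U|_2^2),
\]
because the linear terms $\sigma\int\rho_1\Delta\rho$ and $\sigma\int\rho\Delta\rho_1$ cancel. By (\ref{decay}) the right side is $O(\epsilon^2e^{-2\lambda_*t})$. Hence $y(t)\ge c\epsilon e^{-\lambda_*t}$ for small $\epsilon$. Since $y^2\le C\E$, we obtain $\E(t)\ge c\epsilon^2e^{-2\lambda_*t}$.
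\prfe

\noindent{\em Proof of Remark (ii).} Let $\psi=\chi-\chi_*$, and let $\epsilon(t)$ be the continuous representative of $\|v-\psi\|_{-1}$. By (\ref{count}), every state satisfies $P-A\ge-\|\psi\|_1/d$. Together with (\ref{interp}) this gives
\[
\delta\ge\E(t)\ge\Big(\frac12-\frac\sigma d\Big)\|\psi\|_1-C\epsilon(t)^{1/3}.
\]
Suppose $2\sigma<d$. There is then a fixed $\epsilon_1>0$ such that, for small $\delta$ and a.e.\ $t$, the bound $\epsilon(t)\le\epsilon_1$ implies $\|\psi\|_1\le\delta_0$. By Lemma \ref{well} it then implies $\epsilon(t)\le C\delta^{1/2}<\epsilon_1$. By continuity these bounds persist for all time, and (\ref{trap}) excludes large jumps.

Suppose instead $2\sigma\ge d$. Set $\chi\equiv0$ if $d=d_-$, and $\chi\equiv1$ otherwise, and let $v=e^{t\Delta}(\chi-\chi_*)$. Then (\ref{W1}) and (\ref{W2}) hold with data $(0,\chi_*)$. So does (\ref{W3}), since $\E(0+)=A(d/2-\sigma)\le0$. This weak solution has no interface for $t>0$.
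\prfe

\begin{thebibliography}{99}
\bibitem{Lu} Luckhaus, S.: Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. {\em European J. Appl. Math.} {\bf 1}, 101--111 (1990)
\end{thebibliography}

\end{document}
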